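\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{{\mathbb L}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ULS}{{\mathrm{ULST}}}
\newcommand{\SULS}{{\mathrm{SULST}}}
\newcommand{\ZFC}{{\mathrm{ZFC}}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\Tr}{{\mathrm{Tr}}}

\title[The ULST number of second-order logic]{The upward L\"owenheim-Skolem-Tarski number of second-order logic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galeotti, Khomskii and V\"a\"an\"anen conjectured that the upward L\"owenheim-Skolem-Tarski number of second-order logic is the least extendible cardinal. This was proved by Gitman and Osinski and, independently, by Boney and Osinski and by Hayut. We give a short proof of both inequalities. The lower bound needs one fixed second-order sentence and one application of elementarity. The upper bound comes directly from Kunen's inconsistency theorem, without passing through compactness. The same argument works for sort logics.
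\end{abstract}

\maketitle

\section{Introduction}

An infinite structure can always be enlarged without changing its first-order properties. For second-order logic $\cL^2$ this fails, since many familiar structures are described up to isomorphism by a single sentence. One can still ask whether it becomes true from some cardinality on. If we only want larger models of a given sentence, then $\ZFC$ provides such a threshold, the \emph{Hanf number}. Galeotti, Khomskii and V\"a\"an\"anen asked in addition that the larger models contain the original one.

\begin{definition}[\cite{GKV}, \cite{GO}]
Let $\sL$ be a logic.
\begin{enumerate}
\item The \emph{upward L\"owenheim-Skolem-Tarski number} $\ULS(\sL)$ is the least cardinal $\delta$, if there is one, such that each model of size at least $\delta$ of an $\sL$-sentence $\varphi$, in any language, is a substructure of arbitrarily large models of $\varphi$.
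\item Its \emph{strong} version $\SULS(\sL)$ is the least cardinal $\delta$, if there is one, such that each structure of size at least $\delta$ has arbitrarily large $\sL$-elementary extensions.
\end{enumerate}
\end{definition}

It was shown in \cite{GKV} that the existence of $\ULS(\cL^2)$ yields $n$-extendible cardinals for all $n<\omega$, and the exact answer was conjectured there.

\begin{theorem}[Gitman and Osinski \cite{GO}; Boney and Osinski \cite{BO}]\label{th:main}
The number $\ULS(\cL^2)$ exists if and only if there is an extendible cardinal. In that case both $\ULS(\cL^2)$ and $\SULS(\cL^2)$ equal the least extendible cardinal.
\end{theorem}

\noindent A further independent proof by Hayut, which we have not seen, is reported in \cite{GO}. The purpose of this note is to simplify the proof of Theorem~\ref{th:main}.

The closest earlier argument for the lower bound is that of \cite{GO}, from which we take two ideas: a truth predicate turns a substructure into an elementary one, and a failure of extendibility bounds the least targets of the embeddings that do exist. That proof attaches two ordinals to every $\gamma\leq\delta$, forms their suprema, builds a structure $H_{\rho^+}$ with four distinguished constants, and follows these constants into a larger model of a sentence written for the purpose.\footnote{The proof in \cite[Section 6]{BO} is different. As we recall it, it finds an extendible cardinal by pressing down on ordinals of cofinality $\omega$, and then uses a reflection argument to place one at or below $\delta$.} Here the sentence only says ``I am a rank of the cumulative hierarchy with its truth predicate''. It gives an elementary embedding of each large limit rank $V_\theta$ into a taller one. For a suitable $\theta$, a single statement about $\delta$ is false in $V_\theta$ and true in every taller limit rank, so the embedding has to move $\delta$. No pressing down and no reflection properties of large cardinals are involved.

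For the upper bound, both \cite{GO} and \cite{BO} invoke Magidor's theorem \cite{Magidor} that the least extendible cardinal is a strong compactness cardinal for $\cL^2$. We observe instead that a bound on the sizes of the models of a theory would be a fixed point of an extendibility embedding, which Kunen's theorem forbids. Kunen's theorem is used for a similar purpose in the proof of \cite[23.15]{Kanamori}.

\section{Rank initial segments}

We work in $\ZFC$ and write $V_\alpha$ for the structure $(V_\alpha,\in)$. Second-order logic has the full semantics, and an $\cL^2$-elementary extension of $M$ is one preserving all second-order formulas with elements of $M$ as parameters. Tuples and formulas are coded as functions on natural numbers, and logical symbols and variables as hereditarily finite sets.

The proof of Theorem~\ref{th:main} quotes two classical results.

\begin{theorem}[Magidor \cite{Magidor}]\label{th:Phi}
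There is a second-order sentence $\Phi$ whose models are, up to isomorphism, exactly the $V_\theta$ with $\theta$ a limit ordinal.
\end{theorem}

\begin{theorem}[Kunen \cite{Kunen}; see {\cite[23.14]{Kanamori}}]\label{th:Kunen}
For every ordinal $\gamma$, the only elementary embedding $V_{\gamma+2}\to V_{\gamma+2}$ is the identity.
\end{theorem}

We also use the following routine facts about a limit ordinal $\theta>\omega$.
\begin{enumerate}
\item[(A)] For parameters in $V_\theta$, the assertions ``$x=V_\xi$'', ``$j:V_\alpha\to V_\beta$ is elementary with critical point $\kappa$'' and ``$M$ is a model of the second-order theory $T$'' are absolute between $V_\theta$ and $V$. Indeed, the objects that their definitions refer to have rank only finitely far above $\omega$ and the ranks of the parameters. Likewise, $V_\theta$ contains every map $V_\alpha\to V_\beta$ with $\alpha,\beta<\theta$.
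\item[(B)] If $j:V_\theta\to V_{\theta'}$ is elementary, then $\theta'\geq\theta$ is a limit ordinal. For $\xi<\theta$ we have $j(V_\xi)=V_{j(\xi)}$ by (A), so $j$ restricts to an elementary embedding $V_\xi\to V_{j(\xi)}$. The least ordinal moved by $j$, if any, is a cardinal, denoted $\crit(j)$.
\end{enumerate}

\section{Truth predicates}

In this section we set up the one sentence to which the $\ULS$ property will be applied. For a limit ordinal $\theta>\omega$, let $\Tr_\theta\subseteq V_\theta$ be the set of pairs $(\varphi,s)$ such that $\varphi$ is a first-order $\in$-formula, $s$ is a finite assignment covering its free variables, and $V_\theta\models\varphi[s]$. Let
$$\cV_\theta=(V_\theta,\in,\emptyset,a,\Tr_\theta),\qquad\text{where } a(x,y)=x\cup\{y\}.$$
The device is that of \cite{GO}. The constant $\emptyset$ and the function $a$ ensure that embeddings respect the coding.

\begin{lemma}\label{le:truth}
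There is a second-order sentence $\sigma$ whose models are, up to isomorphism, exactly the structures $\cV_\theta$. Every embedding $j:\cV_\theta\to\cV_{\theta'}$ is elementary as a map $V_\theta\to V_{\theta'}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the conjunction of $\Phi$, the axiom of infinity, the definitions of $\emptyset$ and $a$, and the assertion that the predicate consists of pairs $(\varphi,s)$ as above and obeys Tarski's recursive clauses. By induction on formulas, $\Tr_\theta$ is the only such predicate on $V_\theta$. This gives the first claim.

An embedding $j$ preserves $\emptyset$ and $a$, so it acts pointwise on finite sets. Hence it fixes every element of $V_\omega$, commutes with ordered pairs, and sends $(\varphi,s)$ to $(\varphi,j\circ s)$. Since it also respects the truth predicates, $V_\theta\models\varphi[s]$ if and only if $V_{\theta'}\models\varphi[j\circ s]$.
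\end{proof}

\section{Second-order logic}\label{sec:second}

As in \cite{GO}, a cardinal $\kappa$ is \emph{extendible} if it is the critical point of some elementary embedding $j:V_\alpha\to V_\beta$ for each $\alpha>\kappa$.\footnote{Requiring also $j(\kappa)>\alpha$ defines the same cardinals \cite[23.15]{Kanamori}. We do not use this fact.} We prove the upper bound first and then the lower bound.

\begin{theorem}\label{th:upper}
If $\kappa$ is extendible, then every second-order theory $T$ with a model of size at least $\kappa$ has arbitrarily large models.
\end{theorem}

\begin{proof}
Suppose not, and let $\gamma\geq\kappa$ be the supremum of the ordinals that are the universe of a model of $T$. Take a limit ordinal $\alpha>\gamma$ such that $V_\alpha$ contains $T$ and its language, and an elementary $j:V_\alpha\to V_\beta$ with $\crit(j)=\kappa$. All models of $T$ on ordinals lie in $V_\alpha$, so by (A) the definition of $\gamma$ holds in $V_\alpha$. By elementarity and (A) for $V_\beta$, the ordinal $j(\gamma)$ is a supremum of ordinals that are universes of models of $j(T)$.

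A model of $j(T)$ becomes a model of $T$ on the same universe if we interpret each symbol $R$ as $j(R)$. This is because, for $\varphi\in T$, the sentence $j(\varphi)\in j(T)$ is just $\varphi$ with each $R$ replaced by $j(R)$. Therefore $j(\gamma)\leq\gamma$, and so $j(\gamma)=\gamma$. By (B), $j$ restricts to an elementary embedding $V_{\gamma+2}\to V_{\gamma+2}$ that moves $\kappa$, contrary to Theorem~\ref{th:Kunen}.
\end{proof}

\begin{theorem}\label{th:lower}
Let $\delta$ be an infinite cardinal. Suppose that for every limit ordinal $\theta>\delta$ there is an elementary embedding $V_\theta\to V_{\theta'}$ with $\theta'>\theta$. Then there is an extendible cardinal $\kappa\leq\delta$.
\end{theorem}

\begin{proof}
Call an elementary embedding $j:V_\alpha\to V_\beta$ \emph{good} if $\alpha,\beta>\delta$ are limit ordinals and $\crit(j)\leq\delta$. Let $t(\alpha)$ be the least $\beta$, if any, for which there is a good embedding $V_\alpha\to V_\beta$. Then $t(\alpha)\geq\alpha$. By (A), each limit rank above $\delta$ decides the relation ``$t(\alpha)=\beta$'' correctly for its ordinals, using $\delta$ as the only parameter.

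We claim that $t$ is unbounded. Otherwise, let $\theta$ be the least limit ordinal above $\delta$ and all values of $t$, and take an elementary $j:V_\theta\to V_{\theta'}$ with $\theta'>\theta$. The statement
\begin{center}
``some limit ordinal is above $\delta$ and all values of $t$''
\end{center}
is false in $V_\theta$, by the minimality of $\theta$, and true in $V_{\theta'}$, as witnessed by $\theta$. Hence $j(\delta)\neq\delta$. So $j$ is good, and $t(\theta)$ is defined and at least $\theta$. This contradicts the choice of $\theta$.

Thus the domain of $t$ is a proper class. There are only set-many possible critical points, so one $\kappa\leq\delta$ is the critical point of good embeddings on arbitrarily large $V_\alpha$. By (B), their restrictions witness that $\kappa$ is extendible.
\end{proof}

\begin{corollary}\label{cor:equiv}
For an infinite cardinal $\delta$, the following are equivalent.
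\begin{enumerate}
\item There is an extendible cardinal $\kappa\leq\delta$.
\item Each structure of size at least $\delta$ has arbitrarily large $\cL^2$-elementary extensions.
\item Each model of size at least $\delta$ of a second-order sentence is a substructure of arbitrarily large models of that sentence.
\item For every limit ordinal $\theta>\delta$ there is an elementary embedding $V_\theta\to V_{\theta'}$ with $\theta'>\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
To get (2) from (1), apply Theorem~\ref{th:upper} to the $\cL^2$-elementary diagram of the structure. Clearly (2) implies (3). Given (3) and a limit ordinal $\theta>\delta$, extend $\cV_\theta$ to a model of $\sigma$ of larger cardinality. By Lemma~\ref{le:truth}, this model is isomorphic to some $\cV_{\theta'}$, necessarily with $\theta'>\theta$, and the resulting embedding $V_\theta\to V_{\theta'}$ is elementary. So (4) holds. Finally, (4) implies (1) by Theorem~\ref{th:lower}.
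\end{proof}

For finite $\delta$, each of (1)--(3) is false, since a first-order sentence can specify a finite size. So (1), (2) and (3) hold of the same cardinals, and taking the least such cardinal proves Theorem~\ref{th:main}.

\section{Sort logics}

Fix $n\geq1$, and let $C^{(n)}$ be the closed unbounded class of ordinals $\theta$ with $V_\theta\prec_{\Sigma_n}V$. Its members are limit ordinals above $\omega$. A cardinal $\kappa$ is \emph{$C^{(n)}$-extendible} if for each $\alpha\in C^{(n)}$ above $\kappa$ it is the critical point of an elementary embedding $V_\alpha\to V_\beta$ with $\beta\in C^{(n)}$. We need three known facts about $C^{(n)}$ and V\"a\"an\"anen's sort logic $\cL^{s,n}$.
\begin{enumerate}
\item[(i)] Some sentence $\Phi^{(n)}$ of $\cL^{s,n}$ has as its models, up to isomorphism, exactly the $V_\theta$ with $\theta\in C^{(n)}$.
\item[(ii)] For $\theta\in C^{(n)}$, satisfaction in $\cL^{s,n}$ is absolute between $V_\theta$ and $V$.
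\item[(iii)] For $\theta\in C^{(n)}$, membership in $C^{(n)}$ is absolute between $V_\theta$ and $V$.
\end{enumerate}
For (i) and (ii) see \cite[Corollaries 1.2.17 and 1.2.21]{Osinski} or \cite[Section 2.1]{OW}. Fact (iii) holds because $C^{(n)}$ is $\Pi_n$-definable \cite{Bagaria}.

\begin{theorem}[\cite{GO}, \cite{BO}]
The number $\ULS(\cL^{s,n})$ exists if and only if there is a $C^{(n)}$-extendible cardinal. In that case both $\ULS(\cL^{s,n})$ and $\SULS(\cL^{s,n})$ equal the least such cardinal.
\end{theorem}

\begin{proof}
Repeat Section~\ref{sec:second} with $\cL^{s,n}$ in place of $\cL^2$ and ``member of $C^{(n)}$'' in place of ``limit ordinal''. In the sentence $\sigma$, replace $\Phi$ by $\Phi^{(n)}$, so that the targets $\theta'$ lie in $C^{(n)}$. In Theorem~\ref{th:upper}, both $\alpha$ and $\beta$ are in $C^{(n)}$, and (ii) gives the absoluteness of satisfaction. In Theorem~\ref{th:lower}, (iii) shows that $V_\theta$ and $V_{\theta'}$ are correct about $t$ and about the witnesses to the displayed statement. It also shows that a good embedding maps members of $C^{(n)}$ to members of $C^{(n)}$, so the final restrictions witness $C^{(n)}$-extendibility.
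\end{proof}

\end{document}
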